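\documentclass[pre,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Spectral content of a single trajectory of fractional Brownian motion\\ with arbitrary renewal reset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-$T$ statistics of the power spectral density (PSD) of a single trajectory, of duration $T$, of a fractional Brownian motion with any Hurst index $H\in(0,1)$, which is reset to the origin after independent intervals $\tau$ with an arbitrary non-arithmetic distribution. Earlier results for the PSD under reset concern its ensemble mean. We prove that the suitably normalised PSD becomes exponentially distributed if and only if $H<1/2$ or the truncated moment $\langle\min(\tau^{2H},x)\rangle$ varies slowly in $x$. This includes resetting at a constant rate, for which we also find the $1/T$ terms of the variance and of the frequency-frequency correlations. For intervals with a tail $\mathrm{P}(\tau>t)\propto t^{-\alpha}$ we obtain the joint limit law at any finite set of non-zero frequencies, for all $H$ and $\alpha$. Two non-exponential phases appear. For $1<\alpha<2H$ the Fourier amplitudes have a stable law, and the PSD of a typical trajectory grows as $T^{(2H-\alpha)/\alpha}$ while the mean grows as $T^{2H-\alpha}$. For $\alpha<1$ and $H\ge1/2$ the limit is a Poisson-Dirichlet series, whose coefficient of variation we compute in closed form.
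\end{abstract}

\maketitle

\section{Introduction}

The power spectral density (PSD) obtained from one record of a process $X(t)$, of duration $T$, is
\begin{equation}
\label{def}
\hat S_T(f)=\frac{|F_T(f)|^2}{T}\,,\qquad F_T(f)=\int_0^T dt\, e^{ift}X(t)\,.
\end{equation}
It is a random variable, and the textbook PSD is its ensemble mean $S_T(f)=\langle\hat S_T(f)\rangle$. When few records are available, as in single-particle tracking, one needs the distribution of $\hat S_T(f)$. It is known for Brownian motion \cite{krapf1}, fractional Brownian motion \cite{krapf2} and scaled Brownian motion \cite{sposini}, and the correlations between frequencies were studied in Ref.~\cite{squarcini}. All these processes are Gaussian.

In this paper we consider a non-Gaussian process, the fractional Brownian motion (fBm) with stochastic reset \cite{EM,review}. Between resets the motion is Gaussian and centred, with the covariance \cite{ness}
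\begin{equation}
\label{fbm}
C_0(s,s')=D\left(s^{2H}+s'^{\,2H}-|s-s'|^{2H}\right),\qquad 0<H<1\,.
\end{equation}
Each reset returns the particle to the origin and erases its memory. For resets at a constant rate $r$, Majumdar and Oshanin \cite{MO} found that
\begin{equation}
\label{MO}
S_T(f)\xrightarrow[T\to\infty]{}2D\,\Gamma(1+2H)\left(\frac{r^{1-2H}}{r^2+f^2}+\frac{\sin\left(2H\arctan(f/r)\right)}{f\,(r^2+f^2)^H}\right),
\end{equation}
and left the variance and the distribution of $\hat S_T(f)$ for future work. Lapeyre and Dentz \cite{LD} then derived a renewal equation for the mean PSD under a general distribution of the reset intervals, and evaluated it for Brownian motion with power-law resetting \cite{NG}. Other functionals of reset processes, such as time-averaged squared displacements \cite{wang} and areas \cite{SM,MC}, have also been analysed. To our knowledge, the distribution of $\hat S_T(f)$ under reset has remained open, even for Brownian motion.

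The closest distributional results concern other signals. An exponential limit is the rule for regular stationary sequences of finite variance \cite{PW}. Stable limits, sensitive to rational relations between the frequencies, occur for linear sequences with infinite-variance innovations \cite{KM}. For renewal-reward processes with heavy-tailed durations the Fourier amplitudes are stable at the lowest frequencies and Gaussian at high ones \cite{HHS}. For a blinking signal with an infinite mean sojourn time, the PSD is a common Mittag-Leffler amplitude times independent exponential variables \cite{NKB}. Our problem differs from these renewal models in that the jump at a reset grows with the interval preceding it.

Here we treat every $H$ and every non-arithmetic distribution of the intervals. We give a necessary and sufficient condition for an exponential limit, and we find all the limit laws for power-law resetting. Equation (\ref{MO}) is recovered as the first moment in a special case. We also show that, in a whole region of parameters, the mean PSD ages with a different exponent from the PSD of a typical trajectory.

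In Sec.~\ref{cova} we express the covariance of the Fourier amplitudes through the reset epochs. Section \ref{psd} states and discusses the results, and Sec.~\ref{conc} summarises them. The proofs are in Appendices \ref{A}--\ref{E}.

\section{Fourier covariance of a reset process}
\label{cova}

Let $\tau_1,\tau_2,\ldots$ be independent copies of a random variable $\tau\in(0,\infty)$, with $\Psi(t)=\mathrm{P}(\tau>t)$ and $\mu=\langle\tau\rangle\le\infty$. Our only standing assumption is that $\tau$ is non-arithmetic,
\begin{equation}
\label{nonar}
\langle e^{i\omega\tau}\rangle\ne1\quad\text{for all real }\omega\ne0\,,
\end{equation}
which holds, for instance, whenever $\tau$ has a density. The process starts from the origin at $t_0=0$ and is reset at the epochs $t_k=\tau_1+\dots+\tau_k$. During the $k$th tour, $t_{k-1}\le t<t_k$, it follows a fresh copy of the fBm, independent of the other copies and of the intervals.

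The record contains $N=\min\{k:t_k>T\}$ tours. The observed part of the $k$th tour ends at $u_k=\min(t_k,T)$ and has the length $\ell_k=u_k-t_{k-1}$. We write $U(T)=\langle N\rangle$ and recall the elementary renewal theorem, $U(T)/T\to1/\mu$ \cite{feller}. We fix distinct frequencies $f_1,\ldots,f_m>0$. The symbol $\Rightarrow$ denotes convergence in distribution as $T\to\infty$, jointly at these frequencies.

At given reset epochs the amplitudes $F_T(f)$ are jointly Gaussian. Different tours are independent, so the conditional mean of $F_T(f)\overline{F_T(g)}$ is
\begin{equation}
\label{Sigma}
\Sigma_T(f,g)=\sum_{k=1}^N e^{i(f-g)t_{k-1}}K_{fg}(\ell_k)\,,\qquad
K_{fg}(\ell)=\int_0^\ell ds\int_0^\ell ds'\,e^{ifs-igs'}C_0(s,s')\,.
\end{equation}
Since $F_T(-f)=\overline{F_T(f)}$, the matrix $\Sigma_T$ with $f,g\in\{\pm f_1,\ldots,\pm f_m\}$ determines the conditional law. In particular, put $V=\Sigma_T(f,f)$ and $W=\Sigma_T(f,-f)$. The covariance matrix of the real and imaginary parts of $F_T(f)$ has the eigenvalues $(V\pm|W|)/2$, so that for every $T$
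\begin{equation}
\label{mgf}
\left\langle e^{-\lambda\hat S_T(f)}\right\rangle=\left\langle\left[(1+\lambda V/T)^2-\lambda^2|W|^2/T^2\right]^{-1/2}\right\rangle .
\end{equation}
This is the Gaussian formula of Ref.~\cite{krapf2}, averaged over the resets. The problem is thus to find the statistics of the random matrix $\Sigma_T$.

We show in Appendix \ref{A} that for $f,g\ne0$ the contribution of one tour is
\begin{equation}
\label{split}
K_{fg}(\ell)=\ell\,\sigma(f)\,\delta_{fg}+\frac{2D}{fg}\,\ell^{2H}e^{i(f-g)\ell}+R_{fg}(\ell)\,,\qquad
\sigma(f)=\frac{2D\,\Gamma(1+2H)\sin(\pi H)}{|f|^{2H+1}}\,,
\end{equation}
where, for every $\epsilon>0$ and all $\ell\ge0$,
\begin{equation}
\label{bounds}
|R_{fg}(\ell)|\le\epsilon\ell+C_\epsilon\,,\qquad |K_{fg}(\ell)|\le C\left(\ell+\ell^{2H}\right).
\end{equation}
Constants $C$, $C_\epsilon$ may depend on the frequencies, but not on $\ell$ or $T$. For $f=g$, Eq.~(\ref{split}) is the known asymptotic form of the mean PSD of a free fBm \cite{krapf2}. Summing over the tours, we get
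\begin{equation}
\label{Sigma2}
\Sigma_T(f,g)=T\sigma(f)\,\delta_{fg}+\frac{2D}{fg}\sum_{k=1}^N\ell_k^{2H}e^{i(f-g)u_k}+\mathcal R_T\,,\qquad|\mathcal R_T|\le\epsilon T+C_\epsilon N\,.
\end{equation}
The first term comes from the roughness of the path within the tours. The second comes from the displacements at the ends of the tours, and its size is set by
\begin{equation}
Q_T=\sum_{k=1}^N\ell_k^{2H}\,.
\end{equation}
The limit law depends on which term dominates, and on whether many tours or only a few contribute to $Q_T$.

\section{The single-trajectory power-spectral density of the reset process}
\label{psd}

We begin with the case $\langle\tau+\tau^{2H}\rangle<\infty$, which includes resetting at a constant rate. In Appendix \ref{B} we prove that under this condition $S_T(f)\to S(f)$ and
\begin{equation}
\label{exp}
\hat S_T(f)\Rightarrow S(f)\,\mathcal E_f\,,\qquad
S(f)=\frac{2D}{\mu}\left\langle\int_0^\tau dt\;t^{2H}\left[\frac{\sin ft+\sin f(\tau-t)}{f}-(\tau-t)\cos ft\right]\right\rangle .
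\end{equation}
Here the $\mathcal E_f$ are independent exponential variables of unit mean. The position need not have a finite variance in the steady state, which would require $\langle\tau^{2H+1}\rangle<\infty$. For $\Psi(t)=e^{-rt}$ the function $S(f)$ reduces to Eq.~(\ref{MO}). In general,
\begin{equation}
\label{hf}
S(f)=\frac{2D\langle\tau^{2H}\rangle}{\mu f^2}+\sigma(f)\left[1+o(1)\right],\qquad f\to\infty\,.
\end{equation}
The high-frequency exponent $\min(2,2H+1)$ of Ref.~\cite{MO} is therefore common to all such protocols. The amplitude of the $1/f^2$ term is the mean squared reset jump divided by the mean interval.

To describe the approach to this limit, define
\begin{equation}
\label{tildeK}
e_\ell(\omega)=\int_0^\ell ds\,e^{i\omega s}\,,\qquad
c_{fg}=\frac{\langle K_{fg}(\tau)\rangle}{\langle e_\tau(f-g)\rangle}\,,\qquad
\tilde K_{fg}(\ell)=K_{fg}(\ell)-c_{fg}\,e_\ell(f-g)\,.
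\end{equation}
The denominator is non-zero by Eq.~(\ref{nonar}). If $\langle\tau^2+\tau^{4H}\rangle<\infty$, then for $f,g>0$
\begin{equation}
\label{cov}
\mathrm{Cov}\left[\hat S_T(f),\hat S_T(g)\right]=S_T(f)^2\delta_{fg}
+\frac{\left\langle\tilde K_{ff}(\tau)\tilde K_{gg}(\tau)+|\tilde K_{fg}(\tau)|^2+|\tilde K_{f,-g}(\tau)|^2\right\rangle}{\mu T}+o\!\left(\frac1T\right).
\end{equation}
For Brownian motion with a constant reset rate, the coefficient of variation $\gamma$ (the standard deviation divided by the mean) then obeys
\begin{equation}
\label{cvBM}
\gamma^2=1+\frac{2\,(f^2+3r^2)(f^2+7r^2)}{(f^2+r^2)(4f^2+r^2)}\,\frac1{rT}+o\!\left(\frac1T\right).
\end{equation}

Consider now the complementary case $\langle\tau+\tau^{2H}\rangle=\infty$. A few tours may then dominate Eq.~(\ref{Sigma2}), and their phases $e^{ifu_k}$ are functions of the same intervals that set their weights. The key fact is that the phases nevertheless decouple from the weights.

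Let $(\chi(f_1),\ldots,\chi(f_m))$ have the uniform (Haar) distribution on the closure of the curve $\{(e^{if_1t},\ldots,e^{if_mt}):t\in\mathbb R\}$. Each $\chi(f)$ is a uniform random phase, and the phases are independent if the frequencies are rationally independent. Let $\chi_k$ be copies of $\chi$, let $G_k$ be standard real Gaussian variables, and let $Z_f$ be isotropic complex Gaussian variables with $\langle|Z_f|^2\rangle=1$. All of these are independent of each other and of the resets. Put
\begin{equation}
\label{Fstar}
F^*_T(f)=\sqrt{T\sigma(f)}\,Z_f+\frac{\sqrt{2D}}{if}\sum_{k=1}^N\ell_k^H\,G_k\,\chi_k(f)\,.
\end{equation}
Let $c_T$ be any positive function of $T$ and $Q_T$ such that $(T+Q_T)/c_T$ is bounded in probability, for example $c_T=T+Q_T$. We prove in Appendix \ref{C} that, {\it whenever $\langle\tau+\tau^{2H}\rangle=\infty$, every bounded continuous function $\varphi$ satisfies}
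\begin{equation}
\label{merge}
\left\langle\varphi\!\left(\frac{|F_T(f_1)|^2}{c_T},\ldots,\frac{|F_T(f_m)|^2}{c_T}\right)\right\rangle-
\left\langle\varphi\!\left(\frac{|F^*_T(f_1)|^2}{c_T},\ldots,\frac{|F^*_T(f_m)|^2}{c_T}\right)\right\rangle\xrightarrow[T\to\infty]{}0\,.
\end{equation}
No regularity of the tail of $\tau$ is needed. Equations (\ref{exp}) and (\ref{merge}) together cover all non-arithmetic protocols.

From them we obtain the exact range of validity of the exponential law (Appendix \ref{D}). {\it For any non-arithmetic $\tau$ and any $f>0$, a deterministic $a_T(f)$ with $\hat S_T(f)/a_T(f)\Rightarrow\mathcal E_f$ exists if and only if}
\begin{equation}
\label{crit}
H<\tfrac12\qquad\text{or}\qquad L(x)=\left\langle\min(\tau^{2H},x)\right\rangle\ \text{is slowly varying},
\end{equation}
where slow variation means that $L(cx)/L(x)\to1$ as $x\to\infty$ for all $c>0$. The convergence is then joint, with independent $\mathcal E_f$. When Eq.~(\ref{crit}) holds and $\langle\tau+\tau^{2H}\rangle=\infty$, one may take
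\begin{equation}
\label{aT}
a_T(f)=\begin{cases}\sigma(f)\,,&H<1/2\,,\\ 4D/f^2\,,&H=1/2\,,\\ 2Dq_T/(f^2T)\,,&H>1/2\,,\end{cases}
\end{equation}
where in the last case $\mu<\infty$ and $q_T$ solves $q_T/L(q_T)=T/\mu$. Thus no such protocol can change the exponential law of a sub-diffusive fBm.

We turn to power-law resetting,
\begin{equation}
\label{power}
\Psi(t)\simeq(\tau_0/t)^\alpha\,,\qquad t\to\infty\,,
\end{equation}
where $\alpha>0$ and $\simeq$ means that the ratio tends to one. Condition (\ref{crit}) fails exactly when $H\ge1/2$ and $\alpha<2H$. This region splits into two phases, both treated in Appendix \ref{E}.

(i) Let $1\le\alpha<2H$. Put $b_T=\tau_0(T/\mu)^{1/\alpha}$ for $\alpha>1$ and $b_T=T/\ln T$ for $\alpha=1$; this is the scale of the longest tour. Let $\Theta_1<\Theta_2<\ldots$ be the points of an independent unit-rate Poisson process on $(0,\infty)$. Then
\begin{equation}
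\label{stable}
\frac{T}{b_T^{2H}}\,\hat S_T(f)\Rightarrow\frac{2D}{f^2}\,|\zeta_f|^2\,,\qquad\zeta_f=\sum_{j=1}^\infty\Theta_j^{-H/\alpha}\,G_j\,\chi_j(f)\,.
\end{equation}
Each $\zeta_f$ is an isotropic stable variable of index $\alpha/H$, although $X(t)$ has finite moments of all orders at every $t$. With $\beta=\alpha/(2H)$, the one-frequency law is given for all $x\ge0$ by
\begin{equation}
\label{series}
\mathrm{P}\left(|\zeta_f|^2>\kappa x\right)=\sum_{n=0}^\infty\frac{\Gamma(1+n/\beta)}{(n!)^2}\,(-x)^n\,,\qquad
\kappa=2\left[\frac{\Gamma(1-\beta)\,\Gamma(\beta+1/2)}{\sqrt\pi\,\Gamma(1+\beta)}\right]^{1/\beta}.
\end{equation}
It decays as $x^{-\beta}$ and has an infinite mean. The ensemble-averaged PSD, for $1<\alpha<2H$, is
\begin{equation}
\label{mean}
S_T(f)\simeq\frac{4HD\,\tau_0^\alpha}{\mu\,(2H-\alpha)(2H-\alpha+1)}\,\frac{T^{2H-\alpha}}{f^2}\,,
\end{equation}
with the exponent that one expects from the renewal scheme of Ref.~\cite{LD}. By Eq.~(\ref{stable}), however, a typical trajectory has $\hat S_T(f)\propto T^{(2H-\alpha)/\alpha}$. Hence $\hat S_T(f)/S_T(f)\to0$ in probability, and the same is true of the average over any fixed number of trajectories. The discrepancy already appears on the line $\alpha=2H>1$. There Eq.~(\ref{aT}) gives $a_T(f)\simeq2D\tau_0^{2H}\ln T/(\mu f^2)$, whereas $S_T(f)\simeq2H\,a_T(f)$.

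(ii) Let $\alpha<1$ and $H\ge1/2$. Put $P_j=\Theta_j^{-1/\alpha}/\sum_i\Theta_i^{-1/\alpha}$, which defines the Poisson-Dirichlet law PD$(\alpha,0)$ \cite{PY}. Then
\begin{equation}
\label{PD}
T^{1-2H}\hat S_T(f)\Rightarrow\frac{2D}{f^2}\,\Big|\,\delta_{H,1/2}\,Z_f+\sum_{j=1}^\infty P_j^H\,G_j\,\chi_j(f)\Big|^2\,,
\end{equation}
with convergence of all joint moments. For Brownian motion this gives
\begin{equation}
\label{PDBM}
S_T(f)\to\frac{4D}{f^2}\,,\qquad
\frac{\mathrm{Cov}[\hat S_T(f),\hat S_T(g)]}{S_T(f)S_T(g)}\to\frac{1-\alpha}{2}+\frac{3+\alpha}{4}\,\delta_{fg}\,.
\end{equation}
The limiting mean is that of a free Brownian motion and carries no trace of the resets. The fluctuations do, since $\gamma\to\sqrt{5-\alpha}/2$. For $H>1/2$ we find
\begin{equation}
\label{PDsup}
S_T(f)\simeq\frac{2D\,\Gamma(2H-\alpha)}{\Gamma(2H)\Gamma(1-\alpha)}\,\frac{T^{2H-1}}{f^2}\,,\qquad
\frac{\mathrm{Cov}[\hat S_T(f),\hat S_T(g)]}{S_T(f)S_T(g)}\to3\lambda_1+\lambda_2-1+\lambda_2\,\delta_{fg}\,,
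\end{equation}
where
\begin{equation}
\label{lambdas}
\lambda_1=\frac{\Gamma(4H-\alpha)\,\Gamma(1-\alpha)\,\Gamma(2H)^2}{\Gamma(4H)\,\Gamma(2H-\alpha)^2}\,,\qquad
\lambda_2=\frac{\alpha\,\Gamma(2H)^2}{\Gamma(4H)}\,.
\end{equation}
As a check, let $\alpha\to0$, when one tour fills the record. Equations (\ref{PDBM}) and (\ref{PDsup}) then give $\gamma=\sqrt5/2$ and $\gamma=\sqrt2$, the values known without reset \cite{krapf1,krapf2}. Table \ref{tab} collects all the cases.

\begin{table}[h]
\caption{Order of growth with $T$ and limit law of the PSD for the power-law resetting in Eq.~(\ref{power}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Parameters & Typical $\hat S_T(f)$ & Mean $S_T(f)$ & Limit law\\ \hline
$H<1/2$, any $\alpha$ & $1$ & $1$ & exponential\\
$H=1/2$, $\alpha\ge1$ & $1$ & $1$ & exponential\\
$H>1/2$, $\alpha>2H$ & $1$ & $1$ & exponential\\
$H>1/2$, $\alpha=2H$ & $\ln T$ & $\ln T$ & exponential\\
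$H>1/2$, $1<\alpha<2H$ & $T^{(2H-\alpha)/\alpha}$ & $T^{2H-\alpha}$ & Eq.~(\ref{stable})\\
$H>1/2$, $\alpha=1$ & $T^{2H-1}/(\ln T)^{2H}$ & $T^{2H-1}/\ln T$ & Eq.~(\ref{stable})\\
$H\ge1/2$, $\alpha<1$ & $T^{2H-1}$ & $T^{2H-1}$ & Eq.~(\ref{PD})
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}
\label{conc}

We have extended the spectral analysis of a fBm with reset from the mean at a constant reset rate to the joint distribution under an arbitrary non-arithmetic renewal protocol. The limit is exponential precisely under the condition (\ref{crit}). When this condition fails, the PSD is described by the random-phase sum in Eq.~(\ref{Fstar}), which for power-law intervals converges to a stable or a Poisson-Dirichlet series. Two consequences matter for the analysis of data. For a super-diffusive fBm with $1<\alpha<2H$, the ensemble mean overestimates the ageing exponent of individual trajectories. For Brownian motion with $\alpha<1$, the exponent $\alpha$ is absent from the limiting mean but can be read from the coefficient of variation.

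Our limit theorems concern fixed non-zero frequencies. At finite $T$ we have the exact representation (\ref{mgf}) and the expansion (\ref{cov}), but no closed form for the density. The regime in which $f$ decreases with $T$, and the resonances produced by arithmetic protocols, remain to be studied.

\appendix

\section{Derivation of the results in Eqs.~(\ref{split}) and (\ref{bounds})}
\label{A}

With $\rho(\omega)=\omega^2\sigma(\omega)\propto|\omega|^{1-2H}$, the covariance (\ref{fbm}) has the standard spectral representation
\begin{equation}
C_0(s,s')=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\rho(\omega)\,e_s(\omega)\,\overline{e_{s'}(\omega)}\,,
\end{equation}
which follows from $\int_0^\infty dx\,(1-\cos x)\,x^{-1-2H}=\pi/[2\Gamma(1+2H)\sin\pi H]$. Integration by parts gives $if\int_0^\ell ds\,e^{ifs}e_s(\omega)=e^{if\ell}e_\ell(\omega)-e_\ell(\omega+f)$. For $\ell>0$ this function of $\omega$ is not identically zero, so $K_{ff}(\ell)>0$. Moreover,
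\begin{equation}
\label{Iab}
fg\,K_{fg}(\ell)=e^{i(f-g)\ell}I_{00}-e^{if\ell}I_{0g}-e^{-ig\ell}I_{f0}+I_{fg}\,,\qquad
I_{ab}=\int\frac{d\omega}{2\pi}\,\rho(\omega)\,e_\ell(\omega+a)\,\overline{e_\ell(\omega+b)}\,.
\end{equation}
Here $I_{00}=C_0(\ell,\ell)=2D\ell^{2H}$. For the other terms we use the bound $|e_\ell(x)|\le\min(\ell,2/|x|)$ and the integrability of $\rho(\omega)/(1+\omega^2)$.

If $a\ne b$, one of $|\omega+a|$ and $|\omega+b|$ is at least $|a-b|/2$. For $\ell\ge1$ the function $\ell^{-1}|e_\ell(\omega+a)\,e_\ell(\omega+b)|$ is thus bounded both by $4/|a-b|$ and by $4/|(\omega+a)(\omega+b)|$, and hence by $C/(1+\omega^2)$. It tends to zero for almost every $\omega$ as $\ell\to\infty$. Dominated convergence gives $I_{ab}=o(\ell)$.

If $a=b=f$, then $|e_\ell(\omega+f)|^2/(2\pi\ell)$ is the Fej\'er kernel. It has unit mass and is at most $C/[\ell(1+\omega^2)]$ outside any fixed neighbourhood of the point $-f$, at which $\rho$ is continuous. Hence $I_{ff}=\ell\rho(f)+o(\ell)$.

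This proves Eq.~(\ref{split}) with $R_{fg}(\ell)=o(\ell)$. Since $R_{fg}$ is continuous on $[0,\infty)$, the first bound in Eq.~(\ref{bounds}) follows. The second follows from the first for $\ell\ge1$, and from $|K_{fg}(\ell)|\le2D\ell^{2H+2}$ for $\ell\le1$.

\section{Derivation of the results in Eqs.~(\ref{exp})--(\ref{cvBM})}
\label{B}

We use a martingale-coboundary decomposition, a device due to Gordin \cite{gordin}. Put $\omega=f-g$ and $\eta_k=\tau_k+\tau_k^{2H}$. By construction $\langle\tilde K_{fg}(\tau)\rangle=0$, and $|\tilde K_{fg}(\ell)|\le C(\ell+\ell^{2H})$. Since $\sum_ke^{i\omega t_{k-1}}e_{\ell_k}(\omega)=e_T(\omega)$, Eq.~(\ref{Sigma}) becomes
\begin{equation}
\label{mart}
\Sigma_T(f,g)=c_{fg}\,e_T(\omega)+M_T+\Delta_T\,,\qquad M_T=\sum_{k=1}^Ne^{i\omega t_{k-1}}\tilde K_{fg}(\tau_k)\,,\qquad|\Delta_T|\le2C\eta_N\,,
\end{equation}
where $\Delta_T$ accounts for replacing $\ell_N$ by $\tau_N$. The first term equals $c_{ff}T$ for $f=g$ and is bounded otherwise.

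The event $\{k\le N\}=\{t_{k-1}\le T\}$ and the phase $e^{i\omega t_{k-1}}$ depend only on $\tau_1,\ldots,\tau_{k-1}$. This gives Wald's identities
\begin{equation}
\label{wald}
\Big\langle\sum_{k=1}^Nh(\tau_k)\Big\rangle=U(T)\,\langle h(\tau)\rangle\,,\qquad
\Big\langle\Big|\sum_{k=1}^Ne^{i\omega t_{k-1}}h(\tau_k)\Big|^2\Big\rangle=U(T)\,\langle|h(\tau)|^2\rangle\,,
\end{equation}
the first for integrable $h$ and the second for centred square-integrable $h$. If $\langle\eta^p\rangle<\infty$, the first identity yields $\langle\eta_N^p\rangle\le a^p+U(T)\langle\eta^p\mathbf 1_{\eta>a}\rangle$ for every $a>0$. Therefore $\langle|\Delta_T|^p\rangle=o(T)$.

Suppose that $\langle\eta\rangle<\infty$. Write $\tilde K_{fg}$ as a bounded centred function plus a remainder whose mean modulus is less than $\epsilon$. Equation (\ref{wald}) gives $\langle|M_T|\rangle\le C_\epsilon\sqrt{U(T)}+\epsilon U(T)$, so that $\langle|M_T|\rangle=o(T)$. Hence $\Sigma_T(f,g)/T\to S(f)\delta_{fg}$ in the mean, with $S(f)=c_{ff}=\langle K_{ff}(\tau)\rangle/\mu>0$. The limit is the covariance matrix of independent isotropic complex Gaussian variables, whose squared moduli are exponential. A centred Gaussian law depends continuously on its covariance, and the convergence in Eq.~(\ref{exp}) follows, as does $S_T(f)=\langle V\rangle/T\to S(f)$.

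The formula for $S(f)$ results from performing one integration in each of the three terms of $K_{ff}$. For $\Psi(t)=e^{-rt}$ it becomes
\begin{equation}
S(f)=2D\int_0^\infty dt\;t^{2H}\left[\frac{r^2e^{-rt}}{r^2+f^2}-\frac1f\frac{d}{dt}\left(e^{-rt}\sin ft\right)\right],
\end{equation}
and an integration by parts gives Eq.~(\ref{MO}). By self-similarity, $R_{ff}(\ell)=f^{-2H-2}R_{11}(f\ell)$. Thus $\langle|R_{ff}(\tau)|\rangle\le f^{-2H-2}(\epsilon f\mu+C_\epsilon)$ with $C_\epsilon$ independent of $f$, and averaging Eq.~(\ref{split}) proves Eq.~(\ref{hf}).

Next, Wick's theorem at given reset epochs yields
\begin{equation}
\label{wick}
T^2\,\mathrm{Cov}[\hat S_T(f),\hat S_T(g)]=\mathrm{Cov}[\Sigma_T(f,f),\Sigma_T(g,g)]+\langle|\Sigma_T(f,g)|^2\rangle+\langle|\Sigma_T(f,-g)|^2\rangle\,.
\end{equation}
For $f=g$ the middle term equals $T^2S_T(f)^2+\mathrm{Var}\,V$. If $\langle\eta^2\rangle<\infty$, Eq.~(\ref{mart}) shows that $\Sigma_T(f,g)-TS(f)\delta_{fg}$ differs from the centred variable $M_T$ by a term of mean square $o(T)$. The second identity in Eq.~(\ref{wald}), polarised in the case of the first term of Eq.~(\ref{wick}), then gives Eq.~(\ref{cov}).

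Finally, let $H=1/2$ and $\Psi(t)=e^{-rt}$, in units with $r=1$. Then $S(f)=4D/(1+f^2)$ and $I_{ab}=2D\,e_\ell(a-b)$, so that
\begin{equation}
\tilde K_{ff}(\ell)=\frac{4D}{f^2}\left[\frac{\ell}{1+f^2}-\frac{\sin f\ell}{f}\right],\qquad
\tilde K_{f,-f}(\ell)=-\frac{2D}{f^2}\left[\ell e^{2if\ell}+2e_\ell(f)-c\,e_\ell(2f)\right],
\end{equation}
with $c=1/(1-2if)+2(1-2if)/(1-if)$. Using $\langle\tau^ne^{i\omega\tau}\rangle=n!/(1-i\omega)^{n+1}$, we get
\begin{equation}
\frac{\langle\tilde K_{ff}^2\rangle}{S(f)^2}=\frac{2(7+f^2)}{(1+f^2)(1+4f^2)}\,,\qquad
\frac{\langle|\tilde K_{f,-f}|^2\rangle}{S(f)^2}=\frac{2(7+f^2)}{1+4f^2}\,.
\end{equation}
Twice the first expression plus the second is the coefficient in Eq.~(\ref{cvBM}).

\section{Derivation of the result in Eq.~(\ref{merge})}
\label{C}

{\it Reduction to the phases.} We have $T+Q_T\ge\sum_{k<N}\eta_k$, $\langle\eta\rangle=\infty$ and $N\to\infty$. The strong law of large numbers therefore gives, almost surely,
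\begin{equation}
\label{small}
N=o(T+Q_T)\,,\qquad\text{and hence}\qquad\mathcal R_T=o(T+Q_T)\,.
\end{equation}
Let $\Phi(\Sigma)$ be the mean of $\varphi$ evaluated at the squared moduli of centred Gaussian amplitudes with covariance $\Sigma$. It is bounded and continuous on the closed set of covariance matrices, and we extend it to a bounded continuous function of all matrices. The first average in Eq.~(\ref{merge}) is $\langle\Phi(\Sigma_T/c_T)\rangle$. The argument is bounded in probability and $\Phi$ is uniformly continuous on compact sets, so we may drop $\mathcal R_T$ from Eq.~(\ref{Sigma2}).

For $\omega=\sum_an_af_a$ with integer $n_a$, put $\chi(\omega)=\prod_a\chi(f_a)^{n_a}$. This depends only on $\omega$, because it does so on the dense curve that defines $\chi$. Invariance of the Haar measure gives $\langle\chi(\omega)\rangle=e^{i\omega t}\langle\chi(\omega)\rangle$ for all $t$, that is, $\langle\chi(\omega)\rangle=\delta_{\omega,0}$.

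We now make two changes that leave the average of $\Phi$ intact. First, we multiply the amplitude at frequency $f$ by $\chi_0(f)$, where $\chi_0$ is another independent copy of $\chi$. This does not affect the moduli. Second, we give the completed tours $k<N$ independent marks $y_k$, uniform on $[0,1]$, and rearrange these tours in the order of their marks. This does not affect $Q_T$, nor the law of the sequence of lengths, because the event $\{N=n+1\}$ is symmetric in $\tau_1,\ldots,\tau_n$. The tour $j<N$ now ends at
\begin{equation}
u_j'=\sum_{k<N}\tau_k\,\mathbf 1_{y_k\le y_j}\,,
\end{equation}
and $u_N'=T$. With the weights $w_k=\ell_k^{2H}/Q_T$, define
\begin{equation}
A(\omega)=\chi_0(\omega)\sum_{k=1}^Nw_k\,e^{i\omega u_k'}\,,\qquad A^*(\omega)=\sum_{k=1}^Nw_k\,\chi_k(\omega)\,.
\end{equation}
The covariance has become $T\sigma(f)\delta_{fg}+2DQ_TA(f-g)/(fg)$. The covariance of $F_T^*$, at given resets and $\chi_k$, is the same expression with $A^*$ in place of $A$. It remains to compare $A$ with $A^*$. We write $\langle\cdots\rangle'$ for the average over the marks and the $\chi$'s at fixed $\tau_1,\tau_2,\ldots$.

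{\it Dephasing.} Fix an integer $q$ and a finite set $\Omega$ of non-zero real numbers. We claim that there is a $\delta_T\le1$, tending to zero almost surely, such that
\begin{equation}
\label{deph}
\Big|\Big\langle\exp\Big(i\sum_{j\in J}\nu_ju_j'\Big)\Big\rangle'\Big|\le\delta_T
\end{equation}
for all non-empty $J\subset\{1,\ldots,N-1\}$ with $|J|\le q$ and all $\nu_j\in\Omega$.

To prove this, fix the marks of the tours in $J$. Up to a constant, the sum in the exponent is $\sum_{k\notin J}\tau_kv(y_k)$, where $k<N$ and $v(y)=\sum_{j\in J}\nu_j\mathbf 1_{y\le y_j}$. Let $j_*$ have the largest mark in $J$. Put $p=1-y_{j_*}$, and let $p'$ be the distance from $y_{j_*}$ to the next lower mark in $J$, or to $0$ if there is none. The step function $v$ equals $0$ on an interval of length $p$ and equals $\nu_{j_*}$ on an interval of length $p'$. Hence
\begin{equation}
\Big|\int_0^1dy\,e^{i\tau v(y)}\Big|^2=1-\int_0^1\!\!\int_0^1dy\,dy'\left\{1-\cos\left(\tau[v(y)-v(y')]\right)\right\}\le e^{-2pp'(1-\cos\nu_{j_*}\tau)}\,.
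\end{equation}
The remaining marks are independent, so the left side of Eq.~(\ref{deph}) is at most $\langle e^{-pp'\Xi_T}\rangle'$, where
\begin{equation}
\Xi_T=\max\Big\{0,\ \min_{\nu\in\Omega}\sum_{k<N}(1-\cos\nu\tau_k)-2q\Big\}\,.
\end{equation}
By Eq.~(\ref{nonar}), $\langle1-\cos\nu\tau\rangle>0$, and so $\Xi_T\to\infty$ almost surely. The product $pp'$ is almost surely positive, and its law depends only on $|J|$. Dominated convergence, followed by a maximum over $|J|\le q$, proves the claim.

{\it Comparison of moments.} Let $\omega_1,\ldots,\omega_q$ be differences of elements of $\{\pm f_a\}$, and take for $\Omega$ the non-zero sums of their subfamilies. Expand $\prod_aA(\omega_a)$ and $\prod_aA^*(\omega_a)$ as sums over $k_1,\ldots,k_q$, with the weights $w_{k_1}\cdots w_{k_q}$, which add up to one. Let $\nu_j$ be the sum of those $\omega_a$ for which $k_a=j$. The corresponding terms of the two expansions are
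\begin{equation}
\chi_0\Big(\sum_j\nu_j\Big)\exp\Big(i\sum_j\nu_ju_j'\Big)\qquad\text{and}\qquad\prod_j\chi_j(\nu_j)\,.
\end{equation}
If all $\nu_j$ vanish, both equal one. If only $\nu_N$ is non-zero, both average to zero. Otherwise the second averages to zero, and the average of the first has modulus at most $\delta_T$ by Eq.~(\ref{deph}). Therefore
\begin{equation}
\label{moments}
\Big|\Big\langle\prod_{a=1}^qA(\omega_a)\Big\rangle'-\Big\langle\prod_{a=1}^qA^*(\omega_a)\Big\rangle'\Big|\le\delta_T\,.
\end{equation}
Since $\overline{A(\omega)}=A(-\omega)$, and likewise for $A^*$, this covers all joint moments.

Now $\Phi$ is a continuous function of $T/c_T$, $Q_T/c_T$ and finitely many variables $A(\omega)$ of modulus at most one. On the compact set where $(T+Q_T)/c_T\le M$ it is within $\epsilon$ of a polynomial, by the Weierstrass theorem. On this event, the primed averages of $\Phi$ computed with $A$ and with $A^*$ differ by at most $2\epsilon+o(1)$, by Eq.~(\ref{moments}). We average over the intervals, using bounded convergence, and then let $\epsilon\to0$ and $M\to\infty$. This proves Eq.~(\ref{merge}).

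\section{Derivation of the results in Eqs.~(\ref{crit}) and (\ref{aT})}
\label{D}

If $\langle\eta\rangle<\infty$, then $L(x)$ has a finite positive limit and Eq.~(\ref{exp}) holds, so both sides of the equivalence are true. Assume from now on that $\langle\eta\rangle=\infty$.

For $H<1/2$ we have $Q_T\le\epsilon T+C_\epsilon N$. By Eq.~(\ref{small}), $Q_T$ and $\mathcal R_T$ are then $o(T)$, and $\Sigma_T(f,g)/T\to\sigma(f)\delta_{fg}$ almost surely. This settles the sub-diffusive case. For $H>1/2$ the inequality $T\le\epsilon Q_T+C_\epsilon N$ gives $T=o(Q_T)$ in the same way, while $Q_T=T$ for $H=1/2$. Thus, for $H\ge1/2$, almost surely
\begin{equation}
\label{ratio}
\frac{\Sigma_T(f,g)}{Q_T}=\frac{2D}{fg}\Big[\delta_{H,1/2}\,\delta_{fg}+\sum_kw_k\,e^{i(f-g)u_k}\Big]+o(1)\,.
\end{equation}
For $f\ne g$, Eq.~(\ref{moments}) with $q=2$ shows that the last sum has the mean squared modulus $\langle\sum_kw_k^2\rangle+o(1)$. With $w_*=\max_kw_k$ we have $w_*^2\le\sum_kw_k^2\le w_*$. Any given off-diagonal element of Eq.~(\ref{ratio}) therefore tends to zero in probability if and only if $w_*$ does. We show that, for $H\ge1/2$, both the exponential law and the slow variation of $L$ are equivalent to
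\begin{equation}
\label{star}
w_*\to0\quad\text{and}\quad Q_T/q_T\to1\quad\text{in probability, for some deterministic }q_T\,.
\end{equation}

{\it The exponential law is equivalent to Eq.~(\ref{star}).} If Eq.~(\ref{star}) holds, $\Sigma_T/q_T$ tends to a constant diagonal matrix. This gives independent exponential limits with $a_T(f)=2D(1+\delta_{H,1/2})\,q_T/(f^2T)$.

Conversely, suppose that $\hat S_T(f)/a_T\Rightarrow\mathcal E_f$ at one frequency, and let $\theta$ be an independent uniform angle. Then $\mathrm{Re}[e^{i\theta}F_T(f)]/\sqrt{Ta_T}$ tends to a Gaussian variable of variance $1/2$. At given resets and $\theta$ it is Gaussian with variance $Y(\theta)/2$, where $Y(\theta)=[V+\mathrm{Re}(e^{2i\theta}W)]/(Ta_T)$. Hence $\langle e^{-k^2Y(\theta)/4}\rangle\to e^{-k^2/4}$ for all real $k$. By the continuity theorem for Laplace transforms, $Y(\theta)\to1$ in probability. The same is true of $Y(\theta+\pi/2)$ and $Y(\theta+\pi/4)$, which have the same law. Thus $V/(Ta_T)\to1$ and $W/V\to0$, and Eq.~(\ref{ratio}) gives Eq.~(\ref{star}).

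For the second equivalence put $\xi_k=\tau_k^{2H}$, so that $L(x)=\int_0^xdy\,\mathrm{P}(\xi>y)$. Slow variation of $L$ is equivalent to
\begin{equation}
\label{sv}
x\,\mathrm{P}(\xi>x)=o(L(x))\,.
\end{equation}
One direction follows from $x\,\mathrm{P}(\xi>x)\le2[L(x)-L(x/2)]$, and the other from integrating $L'/L$. Let $n_x=\min\{n:\xi_1+\dots+\xi_n>x\}$. The sum $\sum_{k\le n_x}\min(\xi_k,x)$ lies between $x$ and $2x$, and only the last of these $\xi_k$ can exceed $x$. Wald's identity gives
\begin{equation}
\label{nx}
x\le\langle n_x\rangle L(x)\le2x\,,\qquad\mathrm{P}(\xi_{n_x}>x)=\langle n_x\rangle\,\mathrm{P}(\xi>x)\,.
\end{equation}

{\it Equation (\ref{star}) implies Eq.~(\ref{sv}).} The function $T\mapsto Q_T$ increases continuously from $0$ to $\infty$, and $Q_T\le T^{2H}$. We may thus choose $T=T(x)\to\infty$ with $\langle e^{-Q_T/x}\rangle=e^{-3}$. Since $Q_T/q_T\to1$, this forces $q_T/x\to3$, so that $2x\le Q_T\le4x$ with probability tending to one. If in addition $\xi_{n_x}>x$, then the tour $n_x$ has started by the time $T$ and $\ell_{n_x}^{2H}\ge x$, whence $w_*\ge1/4$. As $w_*\to0$, it follows that $\mathrm{P}(\xi_{n_x}>x)\to0$. By Eq.~(\ref{nx}) this probability is at least $x\,\mathrm{P}(\xi>x)/L(x)$.

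{\it Equation (\ref{sv}) implies Eq.~(\ref{star}).} For $H=1/2$ we take $q_T=T$. Here $n_T=N$, and Eqs.~(\ref{wald}) and (\ref{nx}) give $\mathrm{P}(w_*>\epsilon)\le U(T)\Psi(\epsilon T)\le2T\Psi(\epsilon T)/L(T)\to0$.

For $H>1/2$, the bound $\mathrm{P}(\xi>x)\le L(x)/x$ implies $\mu=\langle\xi^{1/(2H)}\rangle<\infty$, so that $N\simeq T/\mu$ almost surely. Define $q_T$ as below Eq.~(\ref{aT}), and let $n=\lfloor cT/\mu\rfloor$ with $c>0$. We use the classical truncation argument for weak laws \cite{feller}. For each $\epsilon>0$, Eq.~(\ref{sv}) gives $n\,\mathrm{P}(\xi>\epsilon q_T)\to0$, so $\max_{k\le n}\xi_k/q_T\to0$ in probability. The mean of $\sum_{k\le n}\min(\xi_k,\epsilon q_T)/q_T$ tends to $c$, and its variance is at most $n\epsilon L(\epsilon q_T)/q_T\to c\epsilon$. Hence $\sum_{k\le n}\xi_k/q_T\to c$ in probability. Enclosing $Q_T$ between two such sums, with $c$ slightly below and slightly above one, proves Eq.~(\ref{star}).

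\section{Derivation of the results in Eqs.~(\ref{stable})--(\ref{lambdas})}
\label{E}

Put $b_T=T$ for $\alpha<1$. Let $x^T$ be the sequence of the numbers $(\ell_k/b_T)^{2H}$, ranked in decreasing order and completed with zeros. We equip sequences with the norm $\|x\|=\sum_j|x_j|$. Since
\begin{equation}
\Big\langle\Big|\sum_j\Big(\sqrt{x_j}-\sqrt{x'_j}\Big)G_j\chi_j(f)\Big|^2\Big\rangle\le\|x-x'\|\,,
\end{equation}
the joint law of the series $\sum_j\sqrt{x_j}\,G_j\chi_j(f_a)$ depends continuously on $x$. In both phases $T/b_T^{2H}\to\delta_{H,1/2}$. By Eq.~(\ref{merge}) with $c_T=b_T^{2H}$, it therefore suffices to show that $x^T$ converges in distribution, in this norm, to $(\Theta_j^{-2H/\alpha})$ in phase (i) and to $(P_j^{2H})$ in phase (ii). This also makes $Q_T/c_T=\|x^T\|$ bounded in probability, as Eq.~(\ref{merge}) requires.

{\it Phase (i).} Let $n=(b_T/\tau_0)^\alpha$. Then $N/n\to1$ in probability. For $\alpha>1$ this is the law of large numbers. For $\alpha=1$ it follows from the weak law $t_k/(\tau_0k\ln k)\to1$ \cite{feller}. Since $n\Psi(b_Tx)\to x^{-\alpha}$, any fixed number of the largest values of $\tau_k/b_T$, $k\le n$, converge jointly to $\Theta_1^{-1/\alpha},\Theta_2^{-1/\alpha},\ldots$ \cite{LWZ,resnick}. The small values contribute little to the norm, because
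\begin{equation}
n\,b_T^{-2H}\left\langle\tau^{2H}\mathbf 1_{\tau\le\epsilon b_T}\right\rangle\to\frac{\alpha}{2H-\alpha}\,\epsilon^{2H-\alpha}\,.
\end{equation}
This proves the required convergence for the first $n$ intervals.

Ranking does not increase distances in the norm. With probability tending to one, passing from these $n$ intervals to $\ell_1,\ldots,\ell_N$ thus changes the ranked sequence by at most $\sum_{|k-n|\le\epsilon n}(\tau_k/b_T)^{2H}$. By the preceding argument this sum converges in distribution to $(2\epsilon)^{2H/\alpha}\sum_j\Theta_j^{-2H/\alpha}$, which vanishes as $\epsilon\to0$. Equation (\ref{stable}) follows.

At one frequency, $\chi_j(f)=e^{i\theta_j}$ with independent uniform $\theta_j$. For complex $z$, averaging first over the $G_j$ and then over the marked Poisson process gives
\begin{equation}
\left\langle e^{i\,\mathrm{Re}(\bar z\zeta_f)}\right\rangle=\Big\langle\exp\Big(-\frac{|z|^2}{2}\sum_j\Theta_j^{-1/\beta}\cos^2\theta_j\Big)\Big\rangle
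=\exp\left[-\Gamma(1-\beta)\,\langle|\cos\theta|^{2\beta}\rangle\left(\frac{|z|^2}{2}\right)^{\beta}\right].
\end{equation}
As $\langle|\cos\theta|^{2\beta}\rangle=\Gamma(\beta+1/2)/[\sqrt\pi\,\Gamma(1+\beta)]$, this equals $\exp[-(\kappa|z|^2/4)^\beta]$. It is the characteristic function of $\sqrt{\kappa\Lambda}\,Z_f$, where $\Lambda$ is an independent one-sided stable variable with $\langle e^{-s\Lambda}\rangle=e^{-s^\beta}$. Hence $|\zeta_f|^2$ has the law of $\kappa\Lambda\mathcal E_f$, inherits the tail exponent $\beta$ of $\Lambda$, and obeys $\mathrm{P}(|\zeta_f|^2>\kappa x)=\langle e^{-x/\Lambda}\rangle$. We expand the exponential and use $\langle\Lambda^{-n}\rangle=\int_0^\infty ds\,s^{n-1}e^{-s^\beta}/\Gamma(n)=\Gamma(1+n/\beta)/n!$. The resulting series converges absolutely because $\beta\ge1/(2H)>1/2$. This justifies the expansion and proves Eq.~(\ref{series}).

{\it Phase (ii).} For $\alpha<1$ the process $s\mapsto t_{\lfloor s/\Psi(T)\rfloor}/T$ converges, in the Skorokhod $J_1$ topology, to an $\alpha$-stable subordinator \cite{resnick}. The latter almost surely jumps from strictly below the level $1$ to strictly above it. Any fixed number of the largest ratios $\ell_k/T$ therefore converge jointly to the lengths of the longest gaps that its range leaves in $[0,1]$, the last incomplete gap included. By a theorem of Pitman and Yor \cite{PY92,PY}, these ranked lengths have the law of $(P_j)$. Both sequences sum to one, so Scheff\'e's lemma gives convergence in the norm. Since $|a^{2H}-b^{2H}|\le2H|a-b|$ on $[0,1]$, Eq.~(\ref{PD}) follows.

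By Eq.~(\ref{bounds}), $V\le C(T+T^{2H})$. The amplitudes are conditionally Gaussian, so all moments of $T^{1-2H}\hat S_T(f)$ stay bounded as $T\to\infty$, and hence converge. To compute them, recall that the first two terms of PD$(\alpha,0)$ in size-biased order are $B_1$ and $(1-B_1)B_2$, where the $B_j$ are independent Beta$(1-\alpha,j\alpha)$ variables \cite{PY}. For $q\ge1$ this gives
\begin{align}
\Big\langle\sum_jP_j^q\Big\rangle&=\langle B_1^{q-1}\rangle=\frac{\Gamma(q-\alpha)}{\Gamma(q)\,\Gamma(1-\alpha)}\,,\\
\Big\langle\sum_{i\ne j}P_i^qP_j^q\Big\rangle&=\langle B_1^{q-1}(1-B_1)^q\rangle\langle B_2^{q-1}\rangle=\frac{\alpha\,\Gamma(q-\alpha)^2}{\Gamma(2q)\,\Gamma(1-\alpha)^2}\,.
\end{align}
Apart from the factor $2D/(fg)$, the limiting covariance matrix has the diagonal elements $\delta_{H,1/2}+\sum_jP_j^{2H}$. Its off-diagonal elements $\sum_jP_j^{2H}\chi_j(f-g)$ have the mean squared modulus $\langle\sum_jP_j^{4H}\rangle$. Inserting these in Wick's formula (\ref{wick}) gives Eqs.~(\ref{PDBM})--(\ref{lambdas}). There $\lambda_1$ and $\lambda_2$ are $\langle\sum_jP_j^{4H}\rangle$ and $\langle\sum_{i\ne j}P_i^{2H}P_j^{2H}\rangle$, each divided by $\langle\sum_jP_j^{2H}\rangle^2$.

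{\it The mean PSD in the remaining cases.} For $H\le1/2$ the ratio $V/T$ is bounded in mean square, because $V\le C(2T+N)$ and $\langle N^2\rangle=O(T^2)$ for any renewal process. Its mean $S_T(f)$ therefore tends to the constant limit of $V/T$ found in Appendices \ref{B} and \ref{D}.

For $H>1/2$, Eq.~(\ref{Sigma2}) and $U(T)=O(T)$ give $S_T(f)=2D\langle Q_T\rangle/(f^2T)+O(1)$. The $k$th tour has an observed length larger than $t$ exactly when $\tau_k>t$ and $t_{k-1}<T-t$. Hence
\begin{equation}
\langle Q_T\rangle=2H\int_0^Tdt\;t^{2H-1}\,\Psi(t)\,U(T-t)\,.
\end{equation}
For $1<\alpha<2H$ we put $t=Ty$ and use $U(t)\simeq t/\mu$. Dominated convergence gives
\begin{equation}
\langle Q_T\rangle\simeq\frac{2H\tau_0^\alpha}{\mu}\,T^{2H-\alpha+1}\int_0^1dy\;y^{2H-\alpha-1}(1-y)\,,
\end{equation}
which is Eq.~(\ref{mean}). For $\alpha=2H$ the integral is logarithmic and $\langle Q_T\rangle\simeq2H\tau_0^{2H}T\ln T/\mu$, while $L(x)\simeq\tau_0^{2H}\ln x$ gives $q_T\simeq\tau_0^{2H}T\ln T/\mu$. For $\alpha=1$, the first relation in Eq.~(\ref{nx}), applied to $\tau$ in place of $\xi$, shows that $U(t)$ is of order $t/\ln t$. Then $\langle Q_T\rangle$ is of order $T^{2H}/\ln T$, which completes Table \ref{tab}.

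\end{document}
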